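# A short uniform proof of the generator theorem for principal supersymmetric classical $W$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ragoucy, Song and Suh proved that the principal supersymmetric classical $W$-algebras of types $\mathfrak{gl}$, $\mathfrak{sl}$ and $\mathfrak{osp}$ are freely generated by coefficients of explicit row determinants. We give one short proof for all the families, starting from the definition of the $W$-algebra. It uses no structure theorem for $W$-algebras, no folding, no brackets with minors and no computation of the centralizer of the nilpotent element.

## 1. Known results and what is new

The theorem stated in §2 is due to Ragoucy, Song and Suh [RSS, Theorems 4.2, 4.4, 4.5, 5.7–5.9, 6.5, 6.8, 6.9]. It is the supersymmetric analogue of results of Drinfeld–Sokolov [DS] and Molev–Ragoucy [MR].

The proof in [RSS] establishes invariance in three ways: by computing brackets for $\mathfrak{gl}$, by folding for $\mathfrak{osp}(2n\pm1|2n)$, and by a long calculation with minors for $\mathfrak{osp}(2n|2n)$. The family $\mathfrak{osp}(2n+2|2n)$ is treated by analogy. Generation is then deduced from a structure theorem obtained by BRST cohomology [MRS, S], together with bases of $\ker\operatorname{ad}f$ found case by case.

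Carpentier and Suh developed the supersymmetric Drinfeld–Sokolov gauge formalism [CS1]. They later realized the $W$-algebras of $\mathfrak{gl}(n+1|n)$ and $\mathfrak{gl}(n|n)$ by scalar differential operators [CS2]. I know of no proof of the orthosymplectic determinant formulas other than [RSS].

What is new here is the proof, which has three parts.

1. In every family the row determinant is, up to a constant, the inverse of a corner entry of the inverse Lax matrix. That entry is invariant because a strictly upper triangular matrix has zero first column and zero last row.
2. A geometric series gives the linear parts of all the coefficients at once, and a sign comparison shows that they do not cancel. An elementary change of variables then proves free generation.
3. The extra generator $\tilde w$ for $\mathfrak{osp}(2n|2n)$ and $\mathfrak{osp}(2n+2|2n)$ needs no bracket computation. It is invariant because $\pm\tilde w\tilde w'$ is a coefficient of the row determinant.

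The inverse of a corner entry is a quasideterminant [GGRW]. Its use for classical $W$-algebras of Lie algebras is due to De Sole, Kac and Valeri [DKV2]. The triangularity behind Lemma 3 is the one underlying Drinfeld–Sokolov gauge fixing [DS, DKV1, CS1]. We borrow these ideas but use no result from these papers.

## 2. The theorem

We follow the conventions of [RSS], with degrees and weights doubled so that they are integers. The field is $\mathbb C$, and $|u|$ denotes the parity of $u$.

### The Lie superalgebras

Fix $m\ge2$ and put $\ell=2m-1$. Each index $i\in\{1,\dots,N\}$ has a *level* $h_i\in\{1,\dots,\ell\}$:

| Case | $\mathfrak g$ | $N$ | $(h_1,\dots,h_N)$ |
|---|---|---|---|
| I | $\mathfrak{gl}(n\pm1\vert n)$, $\mathfrak{sl}(n\pm1\vert n)$ | $2m-1$ | $(1,2,\dots,\ell)$ |
| II | $\mathfrak{osp}(2n\pm1\vert 2n)$ | $2m-1$ | $(1,2,\dots,\ell)$ |
| III | $\mathfrak{osp}(2n\vert 2n)$, $\mathfrak{osp}(2n+2\vert 2n)$ | $2m$ | $(1,\dots,m,m,\dots,\ell)$ |

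The parity $p_i$ of an index alternates with its level, and in cases II and III level $m$ has even parity. Let $\mathfrak{gl}$ be the resulting general linear superalgebra, with form $(a|b)=\operatorname{str}(ab)$. The matrix unit $e_{ij}$ has degree $h_j-h_i$.

In case I put $f=\sum_i e_{i+1,i}$.

In cases II and III put $i^*=N+1-i$. Let $\nu_i=p_i$ for $i>m$ in case II and for $i<m$ in case III, and let $\nu_i=0$ otherwise. Then $\mathfrak g$ is the fixed subalgebra of the isometric involution
$$\theta(e_{ij})=\tau_{ij}\,e_{j^*i^*},\qquad \tau_{ij}=-(-1)^{(p_i+1)p_j+\nu_i+\nu_j},$$
and $f=\sum_{h_i+1=h_j\le m}(e_{ji}+\theta e_{ji})$.

Let $\mathfrak n=\mathfrak g_{>0}$ and $\mathfrak p=\mathfrak g_{\le0}$. Write $b\mapsto b^\natural$ for the orthogonal projection $\mathfrak{gl}\to\mathfrak g$. Thus $b^\natural=b-\frac{\operatorname{str}b}{\operatorname{str}I}I$ for $\mathfrak{sl}$, and $b^\natural=\frac12(b+\theta b)$ for $\mathfrak{osp}$. This projection preserves degrees and commutes with $\operatorname{ad}\mathfrak g$.

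### The $W$-algebra

Let $\bar{\mathfrak g}$ be $\mathfrak g$ with reversed parity. The algebra $S(\mathbb C[D]\otimes\bar{\mathfrak g})$ has the odd derivation $D:v\mapsto v'$. Let $\chi$ be an odd indeterminate with $D\chi+\chi D=-2\chi^2$. The affine $\chi$-bracket with $\bar a$ is determined by
$$\begin{aligned}
\{\bar a_\chi\bar b\}&=(-1)^{|a|(|b|+1)}\overline{[a,b]}+\chi(a|b),\\
\{\bar a_\chi v'\}&=(-1)^{|a|}(D+\chi)\{\bar a_\chi v\},\\
\{\bar a_\chi uv\}&=\{\bar a_\chi u\}v+(-1)^{|a||u|}u\{\bar a_\chi v\}.
\end{aligned}\tag{1}$$
Let $\mathcal V=S(\mathbb C[D]\otimes\bar{\mathfrak p})$. Let $\pi$ be the differential algebra homomorphism onto $\mathcal V$ that fixes $\bar{\mathfrak p}$ and sends $\bar b$ to $(f|b)$ for $b\in\mathfrak n$. By definition,
$$\mathcal W=\mathcal W(\bar{\mathfrak g},f)=\{w\in\mathcal V:\ \pi\{\bar a_\chi w\}=0\text{ for all }a\in\mathfrak n\}.$$

Give $D$ weight $1$, and give $\bar b$ weight $1-s$ for $b\in\mathfrak g_s$. Parity equals weight modulo $2$. The generators of $\mathcal V$ have positive weight, so its weight spaces are finite-dimensional. Let $\operatorname{lin}:\mathcal V\to\bar{\mathfrak p}$ be the projection that discards constants, derivatives and products of generators.

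### The row determinants

We work over the ring $\mathcal V((D^{-1}))$, in which
$$Dv=(-1)^{|v|}vD+v',\qquad D^{-1}v=(-1)^{|v|}vD^{-1}+v'D^{-2}+\cdots.$$
Matrices over this ring are multiplied in the ordinary way, without extra signs. Define the *Lax matrix*
$$\mathcal M=D\cdot I+Q,\qquad Q_{ij}=(-1)^{p_j}\,\pi\big(\overline{e_{ji}^\natural}\big).$$
The entry $Q_{ij}$ has weight $h_j-h_i+1$. It lies in $\bar{\mathfrak p}$ if $h_i\le h_j$, and equals $-f_{ij}$ otherwise.

The row determinant of a square matrix is $\operatorname{rdet}H=\sum_\sigma\operatorname{sgn}(\sigma)H_{1\sigma(1)}H_{2\sigma(2)}\cdots$.

In cases I and II put $\mathcal A=\mathcal M$. In case III, subtract column $m+1$ of $\mathcal M$ from column $m$, and then subtract row $m$ from row $m+1$. Obtain $\mathcal A$ by inserting a new middle row and column whose only nonzero entry is $D^{-1}$, on the diagonal. In this case let $A$ be the row determinant of the upper left $m\times m$ block of $\mathcal A$, and write
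$$A=A_0D+\tilde w,\qquad A_0\in\mathcal V[D],\quad \tilde w\in\mathcal V.$$

This is the construction of [RSS, §§4–6]. For $\mathfrak{sl}$, our matrix is the traceless projection of the one for $\mathfrak{gl}$, so the same holds for the coefficients of its row determinant.

Put $\varepsilon_d=(-1)^{d(d+1)/2}$. Then $\varepsilon_d=1$ exactly when $d\equiv0,3\pmod4$.

**Theorem.** *The operator $L=\operatorname{rdet}\mathcal A$ has the form $D^\ell+\sum_{d\ge1}w_dD^{\ell-d}$, and every $w_d$ lies in $\mathcal W$. In case III also $\tilde w\in\mathcal W$, and*
$$L=D^\ell+w_1D^{\ell-1}+\dots+w_\ell+\varepsilon_m\,\tilde wD^{-1}\tilde w.\tag{2}$$
*The differential algebra $\mathcal W$ is freely generated by:*

- *$w_1,\dots,w_\ell$ for $\mathfrak{gl}$;*
- *$w_2,\dots,w_\ell$ for $\mathfrak{sl}$;*
- *the $w_d$ with $1\le d\le\ell$ and $d\equiv0,3\pmod 4$ for $\mathfrak{osp}$, together with $\tilde w$ in case III.*

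## 3. The corner entry is invariant

We first replace the $\chi$-bracket by an ordinary derivation. Fix a homogeneous $a\in\mathfrak n$, and adjoin to $\mathcal V$ a free differential variable $\xi$ of parity $|a|$. Call the resulting algebra $\mathcal V\{\xi\}$. Let $\delta_a:\mathcal V\to\mathcal V\{\xi\}$ be the even derivation that commutes with $D$ and satisfies
$$\delta_a(\pi\bar b)=(-1)^{|a|(|b|+1)}\,\xi\,\pi\overline{[a,b]}+(-1)^{|a|}\xi'\,(a|b)\tag{3}$$
for $b\in\mathfrak p$. Formula (3) also holds for $b\in\mathfrak n$, where both sides vanish.

**Lemma 1.** *$\mathcal W$ is the common kernel of the $\delta_a$. In particular, it is a differential subalgebra of $\mathcal V$.*

*Proof.* Define an injective linear map by $T(\chi^kv)=(-1)^{k|a|+k(k-1)/2}\xi^{(k)}v$ for $v\in\mathcal V$. Since $D+\chi$ anticommutes with $\chi$, we have $(D+\chi)(\chi^kv)=(-1)^k(\chi^{k+1}v+\chi^kv')$. Hence, for $z\in\mathbb C[\chi]\otimes\mathcal V$ and $u\in\mathcal V$,
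$$T((D+\chi)z)=(-1)^{|a|}T(z)',\qquad T(zu)=T(z)u,\qquad T(uz)=(-1)^{|a||u|}uT(z).$$
By (1), the map $v\mapsto T\pi\{\bar a_\chi v\}$ is therefore an even derivation that commutes with $D$ and satisfies (3). So it equals $\delta_a$. ∎

Acting on coefficients, $\delta_a$ is also a derivation on pseudodifferential operators. The matrix $\mathcal M$ is invertible, with inverse $\sum_{k\ge0}(-D^{-1}Q)^kD^{-1}$.

**Lemma 2.** *Every $\delta_a$ annihilates $(\mathcal M^{-1})_{N1}$.*

*Proof.* We have $(a|e_{ji})=(-1)^{p_i}a_{ij}$ and
$$[a,e_{ji}]=\sum_ka_{kj}e_{ki}-(-1)^{|a|(p_i+p_j)}\sum_ka_{ik}e_{jk}.$$
Also $a_{ij}=0$ unless $p_i+p_j\equiv|a|$. So (3) with $b=e_{ji}^\natural$ gives
$$\delta_aQ_{ij}=(-1)^{|a|(p_i+p_j)}\sum_k\xi\, Q_{ik}a_{kj}-(-1)^{|a|}\sum_k\xi\, a_{ik}Q_{kj}+\xi'a_{ij}.$$
In the first sum $Q_{ik}$ has parity $p_i+p_j+|a|+1$, so moving $\xi$ past it removes the sign. Moreover $\xi'=D\xi-(-1)^{|a|}\xi D$. With $X=\xi a$ we obtain
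$$\delta_a\mathcal M=\mathcal MX-(-1)^{|a|}X\mathcal M,\qquad\text{hence}\qquad \delta_a(\mathcal M^{-1})=-X\mathcal M^{-1}+(-1)^{|a|}\mathcal M^{-1}X.$$
The last row and the first column of $X$ are zero, so the $(N,1)$ entry of the last expression is zero. ∎

## 4. A criterion for free generation

**Lemma 3.** *Let $r=\dim\mathfrak g_0$. If $u_1,\dots,u_r\in\mathcal W$ are homogeneous and the $\operatorname{lin}u_i$ are linearly independent, then the $u_i$ freely generate $\mathcal W$.*

*Proof.* **Step 1: $\operatorname{ad}f$ is injective on $\mathfrak n$.** Suppose $a\in\mathfrak n$ is homogeneous and $fa=\pm af$. Let $e_1,\dots,e_N$ be the standard basis vectors. Since $ae_1=0$, the matrix $a$ kills every $f^ke_1$. These vectors span $\mathbb C^N$, except in case III, where we must add $z=e_m-e_{m+1}\in\ker f$. The vector $az$ lies in $\ker f$ and in the levels below $m$, where $f$ is injective. Thus $az=0$, and $a=0$.

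**Step 2: new coordinates on $\mathcal V$.** Put $\omega(a,b)=(f|[a,b])=([f,a]|b)$, and let $(a_\alpha)$ be a homogeneous basis of $\mathfrak n$. By Step 1 and nondegeneracy of the form, there are elements $b_\alpha\in\mathfrak g_{1-\deg a_\alpha}$ dual to the $a_\alpha$ under $\omega$. Put $y_\alpha=\bar b_\alpha$. It has weight $\deg a_\alpha$.

Write $\operatorname{lin}u_i=\bar v_i$. In the equation $\delta_au_i=0$, set all the variables of $\mathcal V$ to zero and take the coefficient of $\xi$. Products and derivatives in $u_i$ contribute nothing, so (3) gives $\omega(a,v_i)=0$ for all $a\in\mathfrak n$. Hence the $v_i$ and $b_\alpha$ together are linearly independent. They form a basis of $\mathfrak p$, because $\dim\mathfrak p=r+\dim\mathfrak n$.

Consider the differential algebra endomorphism of $\mathcal V$ given by $\bar v_i\mapsto u_i$ and $y_\alpha\mapsto y_\alpha$. It preserves weights. It is surjective by induction on weight, since $u_i-\bar v_i$ involves only generators of smaller weight and their derivatives. As the weight spaces are finite-dimensional, it is bijective. So the $u_i$ and $y_\alpha$ freely generate $\mathcal V$.

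**Step 3: invariants do not involve the $y_\alpha$.** Write $w\in\mathcal W$ in these generators. Suppose that some $y_\alpha$, or one of its derivatives, occurs. Choose such a $y_\alpha$ of largest weight.

If $y_\beta$ has weight at most that of $y_\alpha$, then $[a_\alpha,b_\beta]\in\mathfrak n$ and $(a_\alpha|b_\beta)=0$. By (3), $\delta_{a_\alpha}y_\beta=\pm\omega(a_\alpha,b_\beta)\xi$. Also $\delta_{a_\alpha}u_i=0$. Therefore
$$0=\delta_{a_\alpha}w=\pm\sum_{k\ge0}\xi^{(k)}\frac{\partial w}{\partial y_\alpha^{(k)}}.$$
All these partial derivatives must vanish, which contradicts the choice of $y_\alpha$. ∎

## 5. The row determinant

### Removing the signs

The entry $f_{kj}$ is $\pm1$ if $h_k=h_j+1$, and zero otherwise. It depends only on the levels of $j$ and $k$. So there are signs $s_i$, depending only on $h_i$, with $f_{kj}=s_js_k$ whenever $h_k=h_j+1$.

Conjugation by $\operatorname{diag}(s_i)$ preserves row determinants and commutes with the row and column operations of case III. It therefore changes neither $L$ nor $A$, and we may replace $\mathcal M$ by its conjugate
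$$M=D\cdot I-J+x.$$
Here $J_{kj}=1$ if $h_k=h_j+1$, and $x_{ij}=s_is_jQ_{ij}$ if $h_i\le h_j$. All other entries of $J$ and $x$ are zero.

For $\mathfrak{gl}$, the $x_{ij}$ with $h_i\le h_j$ are linearly independent. For $\mathfrak{sl}$ they satisfy one relation, of weight $1$. For $\mathfrak{osp}$, their linear relations are spanned by
$$x_{j^*i^*}=\varepsilon_d\,x_{ij},\qquad d=h_j-h_i+1.\tag{4}$$

To check (4), note that the kernel of $\natural$ is spanned by the $e_{ji}-\theta e_{ji}$. So the relations are $Q_{j^*i^*}=\tau_{ij}Q_{ij}$. With $t_i=(-1)^{\nu_i}s_is_{i^*}$, they read
$$x_{j^*i^*}=-t_it_j(-1)^{(p_i+1)p_j}x_{ij}.$$
For $d=1$ this sign is $-1=\varepsilon_1$. If $h_k=h_j+1$, then $\theta f=f$ gives $t_k=(-1)^{p_k}t_j$. Replacing $j$ by $k$ thus multiplies the sign by $(-1)^{p_k+p_i+1}=(-1)^{d+1}=\varepsilon_{d+1}/\varepsilon_d$. This proves (4).

### The determinant inverts the corner entry

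Put $G=(M^{-1})_{N1}=\pm(\mathcal M^{-1})_{N1}$. Let $c=1$ in cases I and II, and $c=2$ in case III.

**Lemma 4.** $GL=c$.

*Proof.* Let $H$ be an invertible $N\times N$ matrix with scalar subdiagonal entries $H_{i+1,i}=-c_i$ and zeros below them. Let $R_i$ be the row determinant of its block on the indices $i,\dots,N$, and put $R_{N+1}=1$. Expansion along the first row gives
$$R_i=\sum_{j\ge i}c_i\cdots c_{j-1}\,H_{ij}R_{j+1}.\tag{5}$$
This says that the column with entries $v_j=c_1\cdots c_{j-1}R_{j+1}$ satisfies $Hv=e_1R_1$. Applying $H^{-1}$ and taking the last entry yields
$$(H^{-1})_{N1}\operatorname{rdet}H=c_1\cdots c_{N-1}.\tag{6}$$
In cases I and II, take $H=M$.

In case III, the central $2\times2$ block of $M$ is $\operatorname{diag}(D+x_{mm},D-x_{mm})$, by (4). The column and row operations produce $CMC$, where $C=I-e_{m+1,m}$. This matrix has subdiagonal $(-1,\dots,-1,-2D,-1,\dots,-1)$ and zeros below it.

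Let $H$ be $CMC$ with row $m+1$ multiplied on the left by $D^{-1}$. In a row determinant this has the same effect as inserting the middle entry $D^{-1}$, so $\operatorname{rdet}H=L$. The operations taking $M$ to $H$ involve only the indices $m$ and $m+1$, which differ from $1$ and $N$. Hence $(H^{-1})_{N1}=G$. Now apply (6), with $c_m=2$ and all other $c_i=1$. ∎

### Invariance and linear parts

We have $(D-J)^{-1}=\sum_kJ^kD^{-k-1}$ and $(J^{\ell-1})_{N1}=c$. The operator $G$ is homogeneous of weight $-\ell$ and becomes $cD^{-\ell}$ at $x=0$. So its leading term is $cD^{-\ell}$, and it is invertible. By Lemma 4,
$$L=cG^{-1}=D^\ell+\sum_{d\ge1}w_dD^{\ell-d},$$
where $w_d$ has weight $d$. By Lemmas 1 and 2, **every $w_d$ lies in $\mathcal W$.**

To first order in $x$, we have $M^{-1}\equiv(D-J)^{-1}-(D-J)^{-1}x(D-J)^{-1}$. Taking the $(N,1)$ entry and inverting it gives
$$L\equiv D^\ell+\sum_{i,j}\gamma_{ij}\,D^{h_i-1}x_{ij}D^{\ell-h_j},\qquad \gamma_{ij}=\frac{(J^{\ell-h_i})_{Ni}\,(J^{h_j-1})_{j1}}{c}>0.$$
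Consequently, for $1\le d\le\ell$,
$$\operatorname{lin}w_d=\sum_{h_j-h_i+1=d}(-1)^{d(h_i-1)}\gamma_{ij}\,x_{ij}.\tag{7}$$

### The extra generator

**Lemma 5.** *In case III, formula (2) holds, $\operatorname{lin}\tilde w=x_{1m}-x_{1,m+1}$, and $\tilde w\in\mathcal W$.*

*Proof.* Iterating (5) writes a row determinant as a sum over the partitions of the index set into consecutive intervals $[i,j]$. Each partition contributes the ordered product of the factors $c_i\cdots c_{j-1}H_{ij}$.

This expansion shows that $A$, and hence $\tilde w$, has weight $m$. Only the partition with one interval contributes to $\operatorname{lin}\tilde w$. Thus $\operatorname{lin}\tilde w=y$, where $y=x_{1m}-x_{1,m+1}$.

In the expansion of $L$, the partitions with a cut between $m$ and $m+1$ contribute $AD^{-1}B$, where $B$ is the row determinant of the lower right $m\times m$ block of $CMC$. The other partitions contribute differential operators.

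Define an anti-automorphism $\dagger$ of $\mathcal V[D]$ by $D^\dagger=D$ and $v^\dagger=\varepsilon_dv$ for $v\in\mathcal V$ of weight $d$, reversing products without signs. The identity $\varepsilon_{d+e}=(-1)^{de}\varepsilon_d\varepsilon_e$ shows that it respects supercommutativity and the relation $Dv-(-1)^dvD=v'$.

By (4), $M_{j^*i^*}=M_{ij}^\dagger$. The matrix $C$ has the same symmetry, and hence so does $CMC$. The interval expansion now gives $B=A^\dagger=DA_0^\dagger+\varepsilon_m\tilde w$. Since $A=A_0D+\tilde w$, the part of $AD^{-1}B$ of negative order is $\varepsilon_m\tilde wD^{-1}\tilde w$. This proves (2).

The coefficient of $D^{-2}$ in (2) is $\varepsilon_m\tilde w\tilde w'$, and it lies in $\mathcal W$. Thus
$$(\delta_a\tilde w)\,\tilde w'+\tilde w\,(\delta_a\tilde w)'=0.$$
By (4), $x_{1m}$ and $x_{1,m+1}$ are linearly independent, so $y$ belongs to a homogeneous basis of $\bar{\mathfrak p}$. The element $\tilde w-y$ is a differential polynomial in generators of weight less than $m$. By (3), $\delta_a\tilde w$ is a differential polynomial in those generators and $\xi$. So $y'$ enters the displayed equation only through $\tilde w'=y'+\cdots$. Taking its coefficient gives $\delta_a\tilde w=0$. ∎

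## 6. End of the proof

The proposed generators are homogeneous elements of $\mathcal W$. It remains to check the two other hypotheses of Lemma 3.

**Their number is $\dim\mathfrak g_0$.** This dimension is $\ell$ for $\mathfrak{gl}$ and $\ell-1$ for $\mathfrak{sl}$. It is $m-1$ in case II and $m$ in case III. Each of the $m-1$ pairs $\{2,3\},\{4,5\},\dots,\{\ell-1,\ell\}$ contains exactly one $d\equiv0,3\pmod4$. So the counts agree in every case.

**Their linear parts are independent.** For $\mathfrak{gl}$, and for $\mathfrak{sl}$ with $d\ge2$, the variables in (7) are linearly independent. Hence $\operatorname{lin}w_d\ne0$.

For $\mathfrak{osp}$ with $\varepsilon_d=1$, the relations (4) only identify $x_{ij}$ with $x_{j^*i^*}$. These two terms have the same sign in (7), because
$$d(h_i-1)+d(h_{j^*}-1)=d(\ell-d)$$
is even, $\ell$ being odd. So nothing cancels, and $\operatorname{lin}w_d\neq0$.

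The proposed generators have distinct weights, except for $w_m$ and $\tilde w$ in case III when $\varepsilon_m=1$. In that situation $x_{1m}$ and $x_{1,m+1}$ both have positive coefficients in $\operatorname{lin}w_m$, whereas $\operatorname{lin}\tilde w=x_{1m}-x_{1,m+1}$. These two linear parts are therefore independent as well.

Lemma 3 now applies, and the theorem is proved. ∎

**Remark.** If the term $\chi(a|b)$ in (1) is multiplied by a constant $k\neq0$, the only change in (3) is that $\xi'$ becomes $k\xi'$. The algebra $\mathcal V$ is also free on $\bar{\mathfrak p}$ for the derivation $kD$. So in every family the theorem holds for $\mathcal W(\bar{\mathfrak g},f,k)$, with $D$ replaced by $kD$.
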